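\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\oS}{\overline{\Sigma}}
\newcommand{\oP}{\overline{\Pi}}
\DeclareMathOperator{\Cl}{Cl}
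\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}

\title[Key varieties via unprojection]{Key Varieties of $\mQ$-Fano 3-folds\\ of Gorenstein index 2 via Unprojection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi proved that, in five classes of prime $\mQ$-Fano $3$-folds with only $1/2(1,1,1)$-singularities, all members of a class are linear sections of a single $\mQ$-Fano variety, the key variety. We give a short proof of this theorem. The five key varieties are obtained by one construction, which adjoins to a graded ring one element of degree $2$ for each singular point of the $3$-fold. We construct no higher dimensional flop or flip, and we use neither Mukai's classification of indecomposable Gorenstein Fano $3$-folds nor Fujita's classification of del Pezzo varieties.
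\end{abstract}

\maketitle
\tableofcontents

2020 \textit{Mathematics subject classification}: 14J45, 14E05.

\section{\textbf{Introduction}}

\subsection{Background}

The ground field is $\mC$. By a \textit{$\mQ$-Fano variety} we mean a projective variety with terminal singularities and ample anticanonical divisor. It is \textit{prime} if every $\mQ$-Cartier Weil divisor on it is numerically an integral multiple of the canonical divisor. Takagi \cite{Tak1} classified the prime $\mQ$-Fano $3$-folds $X$ with $h^0(-K_X)\geq 4$ whose singular points are of type $1/2(1,1,1)$, called \textit{$1/2$-points} below. In \cite{Tak2} he described five of the classes as linear sections, in the spirit of the theorems of Gushel' and Mukai on smooth Fano $3$-folds. Our purpose is to give a simpler proof of that description.

\subsection{The five classes and their Sarkisov links}\label{ss:link}

The classes are those in the following table. Here $g:=h^0(-K_X)-2$ is the \textit{genus} of $X$, and $N$ is the number of its $1/2$-points.

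\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
No. in \cite{Tak1} & name & $g$ & $N$ & $X'$ & $r$ & $\deg C$ & $g(C)$\\
\hline\hline
1.1 & $4$ & 4 & 2 & $\mP(1^3,2)$ & 5 & 7 & 8\\
1.4 & $5$ & 5 & 1 & $\mP^3$ & 4 & 9 & 9\\
1.10 & $6\mathtt{Q}$ & 6 & 1 & $Q^3$ & 3 & 9 & 6\\
1.9 & $6\mathtt{C}$ & 6 & 1 & $B_3$ & 2 & 3 & 0\\
1.13 & $8$ & 8 & 1 & $B_5$ & 2 & 7 & 2\\
\hline
\end{tabular}
\end{center}

We write $Q^d$ for the smooth quadric $d$-fold and $B_3$ for a smooth cubic $3$-fold. The variety $B_5$ is the smooth $3$-dimensional linear section of $\mathrm{G}(2,5)$; it is rational and unique up to isomorphism. The ample generator of $\Cl(X')$ is $\sO(1)$, degrees are measured by it, and $-K_{X'}=\sO(r)$.

All that we take from the classification is the following \cite[Part I, Table 1]{Tak1}, which is also the starting point of \cite{Tak2}. For $X$ in one of these classes there is a Sarkisov link
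\begin{equation}\label{eq:link}
\xymatrix{& Y\ar@{-->}[r]\ar[dl]_f & Y'\ar[dr]^{f'}\\ X&&&X'.}
\end{equation}
The morphism $f$ blows up a $1/2$-point and has exceptional divisor $E$. The horizontal map is a flop. The morphism $f'$ blows up a smooth curve $C\subset X'\setminus\Sing X'$ as in the table and has exceptional divisor $E'$. The strict transform $\widetilde E\subset Y'$ of $E$ satisfies
\begin{equation}\label{eq:table}
E'\sim (r-1)(-K_{Y'})-r\widetilde E.
\end{equation}

\subsection{Main result}

\begin{thm}[Embedding theorem, {\cite[Thm.~1.1]{Tak2}}]\label{thm:main}
To each of the classes $4$, $5$, $6\mathtt{Q}$, $6\mathtt{C}$, $8$ is attached one rational $\mQ$-Fano variety $\Sigma$ of Picard number $1$, of dimension $n=11$, $12$, $9$, $8$, $5$ respectively, such that every $X$ in the class is a linear section of $\Sigma$.

More precisely, $\Cl(\Sigma)=\mZ M$ with $-K_\Sigma\sim(n-2)M$, and $X$ is isomorphic to the scheme-theoretic intersection of $n-3$ members of $|M|$.
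\end{thm}

The variety $\Sigma$ is the \textit{key variety} of the class. It is unique in the sense established in \cite{Tak2}: one and the same $\Sigma$ serves all $X$ in the class. The embedding property alone does not characterize it; see Remark \ref{rem:unique}.

\subsection{Structure of the paper}

Section \ref{sec:pre} contains the facts on $3$-folds that we need. In Section \ref{sec:ext} we extend the mid point of the link to an $n$-fold $\oS$. In Section \ref{sec:emb}, which involves no division into cases, we construct $\Sigma$ from $\oS$ and prove Theorem \ref{thm:main}.

\subsection{Flow of the proof and earlier work}

Blow up the $1/2$-points of $X$ and take the anticanonical model. The result is a Gorenstein Fano $3$-fold $W$ containing $N$ planes, called the mid point. The idea of extending $W$ first is due to Takagi, and so are the projective bundles that we use for it \cite[Defs.~3.1, 4.11, 5.2, 6.5]{Tak2}. His proof is the only earlier one known to us. We assume no result of that paper, and we replace both of its main steps.

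First, Takagi identifies $W$ by Mukai's theorem on indecomposable Fano $3$-folds \cite{Mu}, by Fujita's results on del Pezzo varieties, and by a study of the position of the planes. We work from the other end of the link. In the classes $5$, $6\mathtt{Q}$ and $8$, the Riemann--Roch theorem on $C$ determines a resolution of the ideal sheaf of $C$ (Proposition \ref{prop:res}). In the other two classes one only has to write down a cubic form.

Second, Takagi reaches $\Sigma$ through explicit blow-ups, flops, flips and divisorial contractions, in three separate constructions. We define $\Sigma$ as $\Proj$ of the ring of sections on $\oS$ with arbitrary poles along $N$ linear subspaces. One induction on the order of the poles shows both that this ring is finitely generated and that $X$ is a linear section.

The generators of degree $2$ in this ring are Kustin--Miller unprojection variables \cite{KuM}, and we produce them by the residue sequence of Papadakis and Reid \cite{PR}. For unprojection of several divisors, see \cite{NP}. The equations of the key varieties of genus $4$ and $5$ are known unprojection formats; see \cite[Ex.~6.8]{R} and \cite[Sect.~2]{PR}. Kuznetsov and Prokhorov \cite{KP} relate blow-ups of curves, linear sections and unprojections in the parallel setting of one-nodal Fano $3$-folds. The longer route of \cite{Tak2} also describes the singular locus of $\Sigma$ and extends the whole link. These results are not part of Theorem \ref{thm:main}, and we do not recover them.

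\vspace{5pt}
\noindent\textbf{Notation and Conventions}
\begin{itemize}
\item For a coherent sheaf $\sF$ we set $\mP(\sF):=\Proj\Sym\sF$. This is dual to the convention of \cite{Tak2}.
\item $R(V,H):=\bigoplus_{m\in\mZ}H^0(V,mH)$. Line bundles are sometimes written additively, and pull-backs are omitted when they are clear.
\item We use the following standard facts \cite{KoM}. Terminal singularities are rational, Cohen--Macaulay, and smooth in codimension $2$. If $V$ is projective with Gorenstein terminal singularities and $H$ is an ample Cartier divisor, then $H^p(V,K_V+H)=0$ for $p>0$ (Kawamata--Viehweg vanishing).
\end{itemize}

\section{\textbf{Preliminaries}}\label{sec:pre}

\subsection{Miscellaneous results}

Let $B$ be $\mP^3$, $Q^3$ or $B_5$. The \textit{degree} of a sheaf on $B$ is its first Chern class in $\Pic B=\mZ$. We regard $Q^3$ and $B_5$ as linear sections of $\mathrm{G}(2,k)$, with $k=4$ and $5$ respectively. They carry the tautological sequence $0\to\sU\to\sO^{k}\to\sQ\to0$, where $\sQ$ has rank $k-2$ and degree $1$.

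\begin{lem}\label{lem:misc}
The following assertions hold:
\begin{enumerate}
\item All twists of $\sO$, $\sU$, $\sQ$ and $\sQ^*$ have $H^1=H^2=0$. Moreover $H^0(\sQ)=\mC^k$ and $H^0(\sQ^*)=0$.
\item A nonzero section of $\sQ$ vanishes on no curve other than a line.
\item An inclusion of reflexive sheaves on $B$ of the same rank and degree is an equality.
\item If a nonzero torsion-free sheaf $\sG$ on $B$ is generically generated by global sections and $\Hom(\sG,\sO)=0$, then $\deg\sG\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). By Bott's theorem, these bundles have no intermediate cohomology on the Grassmannian and have the stated spaces of sections there, while $H^0(\sQ(-1))=0$. These properties pass to successive hyperplane sections.

(2). The zero locus of $v\in\mC^k$ on $\mathrm{G}(2,k)$ consists of the $2$-dimensional subspaces containing $v$. It is a linear space, and hence so is its intersection with $B$. But $B$ contains no plane, since $\Pic B=\mZ\,\sO(1)$ and $\deg B>1$.

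(3). The determinant of the inclusion vanishes on no divisor, so the inclusion is an isomorphism in codimension $1$.

(4). General sections give an inclusion $\sO^{\rank\sG}\subset\sG^{**}$, so $\deg\sG\geq0$. If equality held, $\sG^{**}$ would be trivial by (3), and $\Hom(\sG,\sO)$ would be nonzero.
\end{proof}

Recall also that a saturated subsheaf of a vector bundle on $B$ is reflexive, and is a line bundle if its rank is $1$.

\subsection{The mid point}

Let $L$ be the pull-back of $\sO(1)$ to $Y'$. Then $\Cl(Y')=\mZ L\oplus\mZ E'$ and $-K_{Y'}\sim rL-E'$. So \eqref{eq:table} gives
\begin{equation}\label{eq:classes}
\widetilde E\sim(r-1)L-E',\qquad -K_{Y'}\sim L+\widetilde E.
\end{equation}
Hence $\Cl(X)=\Cl(Y')/\mZ\widetilde E$ is generated by $-K_X$. In particular,
\begin{equation}\label{eq:prime}
\text{every member of $|-K_X|$ is a prime divisor.}
\end{equation}

Let $\sigma\colon Z\to X$ be the blow-up of all the $1/2$-points, so that $Z=Y$ if $N=1$. Let $E_j\simeq\mP^2$ ($1\leq j\leq N$) be the exceptional divisors, with $E_1$ lying over $E$. We have $-K_Z=\sigma^*(-K_X)-\frac12\sum E_j$ and $-K_Z|_{E_j}=\sO_{\mP^2}(1)$. A local anticanonical section at a $1/2$-point is given by an odd function on $\mC^3$, so it vanishes to order at least $\frac12$ along $E_j$. Thus $X$, $Y$, $Y'$ and $Z$ have the same anticanonical sections.

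\begin{prop}\label{prop:mid}
The system $|-K_Z|$ is free, and its multiples define a small birational contraction $h\colon Z\to W$. The $3$-fold $W$ has Gorenstein terminal singularities, and $-K_W$ is ample and free. The surfaces $\Pi_j:=h(E_j)$ are disjoint, and $(\Pi_j,-K_W|_{\Pi_j})\simeq(\mP^2,\sO(1))$. With $\Pi:=\bigcup\Pi_j$, we have
\begin{equation}\label{eq:RX}
R(X,-K_X)=R(W\setminus\Pi,-K_W).
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda\subset H^0(-K_Y)$ be the space of sections vanishing on $E$. By \eqref{eq:classes}, $\Lambda=H^0(X',\sO(1))$, and this has dimension $g-1$ in each row of the table. Since $h^0(-K_Y)=g+2$, the restriction $H^0(-K_Y)\to H^0(E,\sO(1))$ is onto. So $|-K_Y|$ has no base point on $E$.

A flopping curve $\gamma\subset Y$ meets $E$, because $K_Y\cdot\gamma=0$ and $-K_X$ is ample. A member of $|-K_Y|$ missing a point of $\gamma\cap E$ has intersection number $0$ with $\gamma$, so it is disjoint from $\gamma$. Thus $\gamma$ contains no base point. In particular, it contains no $1/2$-point.

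The complement in $Y$ of $E$ and the flopping curves is an open subset of $Y'\setminus\widetilde E$. On it, $\Lambda$ is the pull-back of $|\sO_{X'}(1)|$, which is free except at the vertex of $\mP(1^3,2)$ when $g=4$. At the vertex, $\Lambda$ is spanned by the three orbifold coordinates, so it has no base point on $E_2\subset Z$. Therefore $|-K_Z|$ is free. It embeds each $E_j$ as a plane, and $\Lambda$ separates $E_1$ from $E_2$ when $N=2$.

Let $h\colon Z\to W$ be the associated morphism with connected fibers onto a normal variety. A curve contracted by $h$ meets some $E_j$, and so lies in $h^{-1}(\Pi_j)$. The anticanonical sections vanishing on $E_j$ vanish on all of $h^{-1}(\Pi_j)$. They form a space of dimension $g-1\geq2$, so by \eqref{eq:prime} their divisors on $X$ have no common component. Hence $h^{-1}(\Pi_j)$ is a proper closed subset containing no prime divisor but $E_j$. Thus $h$ is birational and small. It follows that $K_W$ is Cartier, $K_Z=h^*K_W$, and $W$ is terminal. Finally, $X$ and $W\setminus\Pi$ are isomorphic in codimension $1$, which gives \eqref{eq:RX}.
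\end{proof}

We call $W$ the \textit{mid point}. If $N=1$, it is also the anticanonical model of $Y'$, and $Y'\to W$ maps $\widetilde E$ birationally onto $\Pi_1$.

\subsection{Mid point in the genus 4 case}

\begin{prop}\label{prop:g4}
If $g=4$, then $|-K_W|$ embeds $W$ in $\mP^5$. In suitable coordinates $x_1,x_2,x_3,y_1,y_2,y_3$, the $3$-fold $W$ is a cubic section of $Q^4=\{\sum x_iy_i=0\}$, and $\Pi_1=\{x=0\}$, $\Pi_2=\{y=0\}$.
\end{prop}

\begin{proof}
By Riemann--Roch and vanishing, $h^0(-K_W)=6$ gives $(-K_W)^3=6$ and
\begin{equation}\label{eq:RR}
h^0(-mK_W)=\tfrac12m(m+1)(2m+1)+2m+1\qquad(m\geq0).
\end{equation}
Let $W_0$ be the image of the finite anticanonical morphism $\nu\colon W\to\mP^5$. The images of the two planes are disjoint, since $\Lambda$ separates them. So we may take them to be $\{x=0\}$ and $\{y=0\}$.

As $h^0(-2K_W)=20<21$, some quadric contains $W_0$. Its equation vanishes on both planes, so it is bilinear, and we may write it as $\sum_{i\leq\rho}x_iy_i$. By \eqref{eq:prime}, the six coordinates define distinct prime divisors on $X$. This excludes $x_1y_1=0$ and $x_1y_1=-x_2y_2$, so $\rho=3$.

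Now $W_0$ is a nondegenerate divisor on $Q^4$, so it is cut out by a form of degree $d\geq2$. From $2d\cdot\deg\nu=6$ we get $d=3$. The Hilbert polynomial of a complete intersection of type $(2,3)$ in $\mP^5$ is \eqref{eq:RR}. Hence the inclusion $\sO_{W_0}\subset\nu_*\sO_W$ is an equality, and $W\simeq W_0$.
\end{proof}

\subsection{The curve $C$ in the classes $5$, $6\mathtt{Q}$ and $8$}

For $X'=\mP^3$, $Q^3$, $B_5$ we set, respectively,
\begin{equation}\label{eq:A}
\sA:=\sO(1)^{3},\qquad\sO(1)\oplus\sQ,\qquad\sQ.
\end{equation}
This bundle has rank $3$ and degree $r-1$. By \eqref{eq:classes}, $H^0(\sI_C(r-1))=H^0(Y',\widetilde E)$ is spanned by one section $e$.

\begin{prop}\label{prop:res}
In the classes $5$, $6\mathtt{Q}$ and $8$, there is an exact sequence
\[
0\to\sA^*\to\sO(1)\oplus\sO^{3}\to\sI_C(r)\to0
\]
on $X'$ in which $\sO(1)\to\sI_C(r)$ is the multiplication by $e$.
\end{prop}

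\begin{proof}
We have $Y'=\mP(\sI_C(r))$, with tautological bundle $-K_{Y'}$. This bundle is globally generated by Proposition \ref{prop:mid}, and hence so is $\sI_C(r)$. The subspace $eH^0(\sO(1))=\Lambda$ has codimension $3$ in $H^0(\sI_C(r))$. A complement gives a surjection $\sO(1)\oplus\sO^3\to\sI_C(r)$ which is bijective on global sections. Its kernel $\sK$ has $H^0(\sK)=0$, and is locally free because $C$ is smooth of codimension $2$.

The bundle $\sE:=\sK^*$ has rank $3$ and degree $r-1$. By Lemma \ref{lem:misc} (3), it suffices to find a map $\sA\to\sE$ of generic rank $3$. Since $\omega_{X'}=\sO(-r)$, dualizing gives the exact sequence
\begin{equation}\label{eq:dual}
0\to\sO(-r)\to\sO(-1)\oplus\sO^3\to\sE\to\omega_C\to0.
\end{equation}
We draw two consequences from it.

First, $\sO(-r)\to\sO(-1)$ is nonzero, so $\sO^3\to\sE$ is generically onto. Also $\Hom(\sE,\sO)=H^0(\sK)=0$. By Lemma \ref{lem:misc} (4), every nonzero torsion-free quotient of $\sE$ has positive degree, and the same is true of $\sQ$. Passing to saturations, we find that
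\begin{equation}\label{eq:bound}
\text{every subsheaf of $\sE$ of rank at most $2$ has degree at most $r-2$.}
\end{equation}

Second, let $\sG$ be one of the summands $\sO(1)$, $\sQ$ of $\sA$. By \eqref{eq:dual} and Lemma \ref{lem:misc} (1), $\Hom(\sG,\sE)$ surjects onto $\Hom(\sG,\omega_C)=H^1(\sG|_C)^*$. The restriction $H^0(\sG)\to H^0(\sG|_C)$ is injective. For $\sQ$ this is Lemma \ref{lem:misc} (2). The summand $\sO(1)$ occurs only when $r\geq3$, and then a hyperplane containing $C$ would contradict $h^0(\sI_C(r-1))=1$. So Riemann--Roch on $C$ gives
\begin{equation}\label{eq:count}
\dim\Hom(\sG,\sE)\geq h^0(\sG)-\deg C+(g(C)-1)\rank\sG.
\end{equation}

\vspace{3pt}\noindent\textit{Class $8$.} By \eqref{eq:count}, $\dim\Hom(\sQ,\sE)\geq5-7+3=1$. The image of a nonzero map $\sQ\to\sE$ has positive degree, so it has rank $3$ by \eqref{eq:bound}.

\vspace{3pt}\noindent\textit{Class $6\mathtt{Q}$.} By \eqref{eq:count},
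\[
\dim\Hom(\sO(1),\sE)\geq5-9+5=1,\qquad\dim\Hom(\sQ,\sE)\geq4-9+10=5.
\]
Fix an inclusion $\sO(1)\subset\sE$. It is saturated by \eqref{eq:bound}. Since $\Hom(\sQ,\sO(1))\simeq H^0(\sQ)$ has dimension $4$, some map $\sQ\to\sE$ has nonzero image in the torsion-free sheaf $\sE/\sO(1)$. That image has positive degree. Hence the image of $\sO(1)\oplus\sQ\to\sE$ has degree at least $2$, and it has rank $3$ by \eqref{eq:bound}.

\vspace{3pt}\noindent\textit{Class $5$.} By \eqref{eq:count}, there are $4-9+8=3$ linearly independent maps $a_1,a_2,a_3\colon\sO(1)\to\sE$. Since $\deg\omega_C(-2)=16-18<0$, the sequence \eqref{eq:dual} gives $H^0(\sE(-2))=0$. So the image of $a_1$ is saturated. The map $a_2$ does not factor through it, so $(a_1,a_2)\colon\sO(1)^2\to\sE$ is injective. Its image has degree $2$, and is therefore saturated by \eqref{eq:bound} and Lemma \ref{lem:misc} (3). The map $a_3$ does not factor through this image, so $(a_1,a_2,a_3)$ has rank $3$.
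\end{proof}

\section{\textbf{Extending the mid point}}\label{sec:ext}

\subsection{Basic set-up}

To each class we attach a smooth rational projective variety $S$, a line bundle $\sL$ and a vector bundle $\sA$ on $S$, and a divisor $F\subset S$. None of them depends on $X$.

\vspace{3pt}\noindent\textit{Classes $5$, $6\mathtt{Q}$, $8$.} Let $S$ be $\mP^3$, $Q^3$, $B_5$ respectively. Set $\sL:=\sO(1)$ and $F:=\emptyset$, and let $\sA$ be as in \eqref{eq:A}.

\vspace{3pt}\noindent\textit{Class $4$.} Let $S$ be the blow-up of $Q^4=\{\sum x_iy_i=0\}$ along the planes $\{x=0\}$ and $\{y=0\}$, with exceptional divisors $F_1$ and $F_2$. Set $\sL:=\sO_{Q^4}(1)$, $F:=F_1+F_2$ and $\sA:=2\sL-F$. The sections of $\sA$ are the bilinear forms in $x$ and $y$ modulo $\sum x_iy_i$.

\vspace{3pt}\noindent\textit{Class $6\mathtt{C}$.} Let $S$ be the blow-up of $\mP^4$ along a twisted cubic, with exceptional divisor $G$. Set $\sA:=\sO_{\mP^4}(1)$ and $\sL:=2\sA-G$. Let $F=F_1\sim\sA-G$ be the strict transform of the hyperplane spanned by the curve. Then $\sL=\sA+F$, and $\sL$ is ample over $\mP^4$.

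\vspace{3pt}
The union of the two planes and the twisted cubic are both cut out by quadrics as schemes. With this, the following properties are read off from the definitions.
\begin{enumerate}
\item[(S1)] $\sL$ and $\sA$ are globally generated.
\item[(S2)] $\sL$ generates $\Pic(S\setminus F)$ and is positive on every curve not contained in $F$.
\item[(S3)] $-K_S=\sL+\det\sA$ if $\dim S=3$, and $-K_S=2\sL+\sA$ if $\dim S=4$.
\end{enumerate}
Put $v:=h^0(\sA)$. We define a globally generated vector bundle $\sB$, with $\det\sB=\det\sA$, by dualizing the evaluation map of $\sA$:
\[
0\to\sA^*\xrightarrow{\ \iota\ }\sO^{v}\xrightarrow{\ p\ }\sB\to0.
\]
The number $n:=\dim S+\rank\sB$ is the one in Theorem \ref{thm:main}:

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
class & $4$ & $5$ & $6\mathtt{Q}$ & $6\mathtt{C}$ & $8$\\
\hline\hline
$\dim S$ & 4&3&3&4&3\\
$\rank\sA$ &1&3&3&1&3\\
$v$ &8&12&9&5&5\\
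\hline
$n$ &11&12&9&8&5\\
\hline
\end{tabular}
\end{center}

Now let $X$ be a member of the class. We attach to it a sheaf $\sF$ on $S$ and a map $\sL\to\sF$.

If $\dim S=3$, identify $X'$ with $S$ and take $e\colon\sL\to\sF:=\sI_C(r)$. Put $T:=Y'$.

If $\dim S=4$, we define a prime divisor $T\in|\sL+\sA|$ and take the restriction map $\sL\to\sF:=\sL|_T$. In the class $4$, $T$ is the strict transform of $W\subset Q^4$ (Proposition \ref{prop:g4}). Its class is $3\sL-F$, because $W$ is smooth at the generic points of the planes. In the class $6\mathtt{C}$, the curve $C\subset\mP^4$ is a twisted cubic, which we identify with the center of $S\to\mP^4$ by a projective transformation. Then $T=Y'$ is the strict transform of $X'$, and its class is $3\sA-G$. Here $F_1|_T=\widetilde E$ by \eqref{eq:classes}.

In all cases $T=\mP(\sF)$ is an integral $3$-fold. It has a birational morphism to $W$ which pulls $-K_W$ back to the tautological bundle.

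\begin{lem}\label{lem:pres}
The map $\sL\to\sF$ extends to an exact sequence
\[
\sO^{n-3}\to\sL\oplus\sB\to\sF\to0.
\]
\end{lem}

\begin{proof}
There is an exact sequence
\[
0\to\sA^*\xrightarrow{\ \alpha\ }\sL\oplus\sO^c\to\sF\to0.
\]
If $\dim S=3$, it is given by Proposition \ref{prop:res}, with $c=3$. If $\dim S=4$, then $c=0$ and $\alpha$ is the equation of $T$. In both cases $v-c=n-3$.

We claim that $\alpha=\beta\circ\iota$ for some $\beta\colon\sO^v\to\sL\oplus\sO^c$. Every map $\sA^*\to\sO$ factors through $\iota$. So we only need the first component of $\alpha$ to lie in the image of
\[
H^0(\sA)\otimes H^0(\sL)\to H^0(\sA\otimes\sL).
\]
If $\dim S=3$, this map is onto. This is clear for the summands $\sO(1)$, and for $\sQ$ it follows from $H^1(\sU(1))=0$. In the class $4$, the cubic form defining $W$ lies in the ideal $(x_1,x_2,x_3)\cap(y_1,y_2,y_3)$, which is generated by bilinear forms. In the class $6\mathtt{C}$, the cubic form defining $X'$ lies in the ideal of $C$, which is generated in degrees at most $2$. This proves the claim.

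Since $p$ is onto with kernel $\sA^*$, the cokernel of
\[
(\beta,p)\colon\sO^v\to\sL\oplus\sO^c\oplus\sB
\]
is $(\sL\oplus\sO^c)/\alpha(\sA^*)=\sF$. The component $\sO^v\to\sO^c$ is a constant matrix, and it is onto because $\Hom(\sF,\sO)=0$. Restricting $(\beta,p)$ to its kernel $\sO^{v-c}$ gives the required sequence.
\end{proof}

\subsection{The extension}

\begin{defn}
Let $\pi\colon\hS:=\mP(\sL\oplus\sB)\to S$ be the projective bundle, of dimension $n$, and let $H$ be its tautological divisor. Let $D:=\mP(\sB)\in|H-\pi^*\sL|$ be the zero divisor of the natural map $\pi^*\sL\to\sO(H)$. For $1\leq j\leq N$, set
\[
D_j:=D\quad\text{if }\dim S=3,\qquad D_j:=\pi^*F_j\quad\text{if }\dim S=4.
\]
By (S1), $|H|$ is free, so it defines a contraction $\varphi\colon\hS\to\oS:=\Proj R(\hS,H)$. The divisor $H$ descends to an ample and free Cartier divisor on $\oS$, again written $H$. We set $\oP_j:=\varphi(D_j)$ and $\oP:=\bigcup\oP_j$.
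\end{defn}

These objects depend only on the class.

\begin{prop}\label{prop:ext}
The following assertions hold:
\begin{enumerate}
\item $\oS$ is a rational $n$-fold with Gorenstein terminal singularities, $-K_{\oS}\sim(n-2)H$, and $H$ generates $\Cl(\oS\setminus\oP)$.
\item $(\oP_j,H|_{\oP_j})\simeq(\mP^{n-1},\sO(1))$.
\item For every $X$ in the class, there are $t_1,\dots,t_{n-3}\in H^0(\oS,H)$ such that
\[
R(W,-K_W)=R(\oS,H)/(t_1,\dots,t_{n-3}).
\]
For the resulting embedding $W\subset\oS$, we have $\oP_j\cap W=\Pi_j$ as schemes.
\item If $N=2$, then $\dim(\oP_1\cap\oP_2)\leq n-4$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:pres}, the $3$-fold $T=\mP(\sF)\subset\hS$ is the zero scheme of $n-3$ sections $t_1,\dots,t_{n-3}$ of $H$. The divisor $D_j|_T$ pushes forward to $\Pi_j$ on $W$. Indeed, it equals $\widetilde E$ if $N=1$, and in the class $4$ it is the inverse image of $\Pi_j$ under the blow-up $T\to W$ along $\Pi$. Hence
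\[
H^{n-1}\cdot D_j=(-K_W)^2\cdot\Pi_j=1.
\]
So $\oP_j$ has dimension $n-1$, and $|H|$ maps it finitely and birationally onto a linear space. This gives (2).

Let $U:=\hS\setminus(D\cup\pi^{-1}(F))$. The divisor $H\sim D+\pi^*\sL$ is $\pi$-ample, so by (S2) it is positive on every curve meeting $U$. Thus $\varphi$ is birational and is an open embedding on $U$. In particular, $\oS$ is rational. By (S3),
\[
K_{\hS}\sim-(n-2)H\quad\text{if }\dim S=3,\qquad K_{\hS}\sim-(n-2)H+D\quad\text{if }\dim S=4.
\]
In the first case $\varphi$ is small by (2). In the second case $\sL\to\sF$ is onto, so $D\cap T=\emptyset$ and $H^{n-1}\cdot D=0$. Then $D$ is $\varphi$-exceptional, and by (2) it is the only exceptional divisor. In both cases $-K_{\oS}\sim(n-2)H$, and every exceptional divisor of the resolution $\varphi$ has discrepancy $1$. So $\oS$ is Gorenstein and terminal.

Moreover, $U$ and $\oS\setminus\oP$ are isomorphic in codimension $1$. Since $U$ is the total space of a vector bundle over $S\setminus F$, (S2) shows that $\Cl(U)$ is generated by $\pi^*\sL|_U=H|_U$. This proves (1).

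By vanishing and Serre duality, $H^p(\oS,mH)=0$ for $0<p<n$ and all $m\in\mZ$. The same holds on $\hS$, since $\oS$ has rational singularities. The Koszul resolution of $\sO_T$ therefore gives
\[
R(\hS,H)/(t_1,\dots,t_{n-3})=R(T,H)=R(W,-K_W),
\]
where the last equality holds because $W$ is normal. The scheme $\oP_j\cap W$ is a linear subspace of $\oP_j$ containing $\Pi_j$. It is not all of $W$, since $(W,-K_W)$ is not $(\mP^3,\sO(1))$. So it equals $\Pi_j$, and (3) holds.

Finally, $\oP_1\cap\oP_2$ is disjoint from $W$ by (3), and $W$ is an intersection of $n-3$ ample divisors. This gives (4).
\end{proof}

\section{\textbf{Embedding theorem}}\label{sec:emb}

\subsection{Unprojection}\label{ss:unproj}

In this subsection $(V,H,P_j)$ stands for either $(\oS,H,\oP_j)$ or $(W,-K_W,\Pi_j)$, and $d:=\dim V$. Thus $V$ is Gorenstein and terminal, $-K_V\sim(d-2)H$, and $P_j\simeq\mP^{d-1}$. We set
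\[
A_V:=R(V,H)\ \subset\ R_V:=R\bigl(V\setminus\textstyle\bigcup P_j,\,H\bigr).
\]
A free subsystem of $|\sO_{\mP^{d-1}}(1)|$ is complete. Hence $A_V$ surjects onto the homogeneous coordinate ring of each $P_j$.

Let $P_j^\circ$ be obtained from $P_j$ by removing $\Sing V$ and the other $P_i$. What is removed has codimension at least $2$ in $P_j$, by terminality and by Propositions \ref{prop:mid} and \ref{prop:ext} (4). By adjunction, $\sO_V(P_j)|_{P_j^\circ}\simeq\sO(-2)$, and we fix such an isomorphism. An element $u\in R_V$ of degree $m$, with a pole of order at most $k$ along $P_j$, then has a \textit{leading coefficient}
\[
\bar u\in H^0(P_j^\circ,\sO(m-2k))=H^0(\mP^{d-1},\sO(m-2k)).
\]
It is zero exactly when the order of the pole is less than $k$. Leading coefficients are multiplicative.

\begin{lem}\label{lem:unproj}
For each $j$ there is $s_j\in H^0(V,2H+P_j)$ with leading coefficient $1$. For any such choice, $R_V=A_V[s_1,\dots,s_N]$.
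\end{lem}

\begin{proof}
As in \cite{PR}, apply $\mathcal{H}om(-,\omega_V)$ to $0\to\sI_{P_j}\to\sO_V\to\sO_{P_j}\to0$. Since $V$ is Cohen--Macaulay, we get the residue sequence $0\to\omega_V\to\omega_V(P_j)\to\omega_{P_j}\to0$. Twisted by $dH$, it reads
\[
0\to\sO_V(2H)\to\sO_V(2H+P_j)\to\sO_{P_j}\to0.
\]
As $H^1(V,2H)=0$, the constant $1$ lifts. After scaling, this gives $s_j$.

Let $u\in R_V$ be homogeneous, with a pole of order $k\geq1$ along $P_j$. Choose a homogeneous $a\in A_V$ which restricts to $\bar u$ on $P_j$, and make the replacement
\begin{equation}\label{eq:step}
u\longmapsto u-as_j^k.
\end{equation}
This lowers the order of the pole along $P_j$. It does not create or worsen a pole along the other $P_i$, because $s_j$ has no pole there. After finitely many steps no pole is left, and the remaining element lies in $A_V$ since $V$ is normal.
\end{proof}

\subsection{Construction of the key variety}

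\begin{defn}
We set $\Sigma:=\Proj R_{\oS}$.
\end{defn}

\begin{thm}\label{thm:key}
$\Sigma$ is a rational $\mQ$-Fano $n$-fold depending only on the class. Its class group is generated by an ample Weil divisor $M$, and $-K_\Sigma\sim(n-2)M$. Moreover $R(\Sigma,M)=R_{\oS}$.
\end{thm}

\begin{proof}
Write $A:=A_{\oS}$, $R:=R_{\oS}$ and $\Sigma^\circ:=\oS\setminus\oP$. The ring $R$ is the ring of functions on the $\mC^*$-bundle over $\Sigma^\circ$ attached to $H$, so it is a normal domain. By Lemma \ref{lem:unproj}, it is generated by finitely many elements of positive degree. Thus $\Sigma$ is a normal projective variety.

If $a\in A$ is homogeneous and vanishes on $\oP$, then $as_j\in A$ for all $j$, and so $R[a^{-1}]=A[a^{-1}]$. Hence $\Sigma^\circ$ is an open subset of $\Sigma$, and the $\mC^*$-bundle over it is an open subset of $\Spec R$. Removing a divisor from a normal affine variety enlarges its ring of functions. So the complements of these open subsets have codimension at least $2$.

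Consequently $\Sigma$ is a rational $n$-fold. Let $M$ be the Weil divisor class extending $H|_{\Sigma^\circ}$. Then $R(\Sigma,M)=R$. By Proposition \ref{prop:ext} (1), $M$ generates $\Cl(\Sigma)$ and $-K_\Sigma\sim(n-2)M$. For sufficiently divisible $m>0$, the sheaf $\sO_{\Proj R}(m)$ is an ample line bundle and agrees with $mH$ on $\Sigma^\circ$. So $M$ is $\mQ$-Cartier and ample, and $\rho(\Sigma)=1$.

It remains to show that $\Sigma$ is terminal. Take a common resolution $\lambda\colon\Gamma\to\oS$, $\mu\colon\Gamma\to\Sigma$. The $\mu$-exceptional prime divisors are the $\lambda$-exceptional ones and the strict transforms of the $\oP_j$. Let $H_0\in|H|$ be general, and let $M_0\in|M|$ be its strict transform. Since $|H|$ is free, $\lambda^*H_0$ contains no $\mu$-exceptional divisor. Hence
\[
\Delta:=\mu^*M_0-\lambda^*H_0
\]
is an effective $\mu$-exceptional $\mQ$-divisor. Taking $K_{\oS}=-(n-2)H_0$ and $K_\Sigma=-(n-2)M_0$, we get
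\begin{equation}\label{eq:disc}
K_\Gamma-\mu^*K_\Sigma=(K_\Gamma-\lambda^*K_{\oS})+(n-2)\Delta.
\end{equation}
As $\oS$ is terminal, the first term on the right is effective and contains every $\lambda$-exceptional divisor.

Regard $s_j$ as a rational function with $\operatorname{div}(s_j)+2H_0+\oP_j\geq0$ on $\oS$. On $\Sigma$ we have $\operatorname{div}(s_j)+2M_0\geq0$, and hence on $\Gamma$ we have
\[
\operatorname{div}(s_j)+2\lambda^*H_0+2\Delta\geq0.
\]
Since $s_j$ has a pole along $\oP_j$, the strict transform of $\oP_j$ has coefficient at least $\frac12$ in $\Delta$. So every $\mu$-exceptional divisor has positive coefficient in \eqref{eq:disc}.
\end{proof}

\subsection{Proof of the embedding theorem}

Together with Theorem \ref{thm:key}, the next result proves Theorem \ref{thm:main}.

\begin{thm}\label{thm:emb}
Let $X$ be any member of the class, and let $t_1,\dots,t_{n-3}$ be as in Proposition \ref{prop:ext} $(3)$. Then
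\[
R(X,-K_X)\simeq R(\Sigma,M)/(t_1,\dots,t_{n-3}).
\]
In particular, $X$ is the intersection of the $n-3$ members $\{t_i=0\}$ of $|M|$.
\end{thm}

\begin{proof}
Since $W\setminus\Pi=W\setminus\oP$, there is a restriction homomorphism $\tau\colon R_{\oS}\to R_W$. By \eqref{eq:RX}, it suffices to show that $\tau$ is onto with kernel $(t_1,\dots,t_{n-3})$.

As $W$ is cut out by $n-3$ equations, $\oS$ is smooth at every smooth point of $W$. So $\Pi_j^\circ\subset\oP_j^\circ$, and along $\Pi_j^\circ$ the divisor $\oP_j$ is Cartier and restricts to $\Pi_j$. We take the isomorphism fixed in Subsection \ref{ss:unproj} for $W$ to be the restriction of the one for $\oS$. Then $\tau$ commutes with taking leading coefficients.

In particular, $\tau(s_j)\in H^0(W,-2K_W+\Pi_j)$ has leading coefficient $1$. We have $\tau(A_{\oS})=A_W$ by Proposition \ref{prop:ext} (3). So $\tau$ is onto, by Lemma \ref{lem:unproj} applied to $W$.

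Let $u\in\ker\tau$ be homogeneous, with a pole along some $\oP_j$. Its leading coefficient vanishes on $\Pi_j$, which is the linear subspace of $\oP_j$ defined by the $t_i$. So in \eqref{eq:step} we may choose $a$ in the ideal of $A_{\oS}$ generated by the $t_i$. The step then keeps $u$ in $\ker\tau$ and does not change it modulo the $t_i$. After finitely many steps, $u$ lies in $A_{\oS}\cap\ker\tau$. This ideal is generated by the $t_i$, again by Proposition \ref{prop:ext} (3).

The last assertion follows by taking $\Proj$, since $-K_X$ is ample.
\end{proof}

\begin{rem}\label{rem:unique}
(1) Our $\Sigma$ is the key variety of \cite{Tak2}. Indeed, the latter is obtained from the same projective bundle $\hS$ by a birational map which extracts no divisor and contracts exactly $D$ and the $D_j$. The two $\mQ$-Fano varieties are thus isomorphic in codimension $1$, and so they have the same anticanonical ring.

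(2) The word ``unique'' in \cite[Thm.~1.1]{Tak2} has to be read as ``independent of $X$''. If $\sB$ is replaced by $\sB\oplus\sO$ and $n$ by $n+1$, then Lemma \ref{lem:pres} and all the later arguments remain valid. They produce a second rational $\mQ$-Fano variety of Picard number $1$, the cone over $\Sigma$, of which every $X$ in the class is a linear section.
\end{rem}

\end{document}
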